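\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem*{example}{Running Example}

\DeclareMathOperator{\proj}{proj}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Real}{\mathrm{RCSBR}^{\heartsuit}}
\newcommand{\act}[1]{\textit{#1}}

\title{Strong Belief under Context Misalignment: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent \citet{GZ22} characterize the behavior consistent with Rationality and Common Strong Belief in Rationality (RCSBR) when players may attribute to their opponents beliefs that nobody holds. Their proof is a reduction to the characterization theorem of \citet{BF12}. We prove all four cases of their result, in both directions, in about a page and without that theorem. Necessity follows from one observation about a single type. For sufficiency, one map per player, assigning a justifying belief to each strategy, supplies the types, their beliefs, and the set of real types. This construction also closes a gap in the original selection of the real types.
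\end{abstract}

\section{Introduction}

\subsection{Motivation \& Results}

Take the following common-interest game from \citet[Figure 6]{BF12}. Ann either plays \act{Out}, which pays $2$, or plays \act{In}. After \act{In}, Bob either plays \act{Stop}, which pays $1$, or plays \act{Go}. After \act{Go}, Ann chooses between \act{Down}, which pays $0$, and \act{Across}, which pays $3$. In no type structure is $(\act{Out},\act{Go})$ the only profile consistent with RCSBR, because Ann's choice has to rest on a type of Bob who plays \act{Stop}. It can be the only prediction, however, if the analyst knows that this type exists solely in Ann's mind.

\citet{GZ22}, henceforth GZ, formalize such situations by letting each player reason in a type structure of her own, in which only some of her types are \emph{real}. Their main result identifies the sets of strategies played by real types under RCSBR. It has four cases, according to whether the players share one structure and whether all of a player's types in her structure are real. We restate it as Propositions \ref{prop:nec} and \ref{prop:suf}.

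The existing proof has two layers. The first is Theorem 1 of \citet{BF12}, which treats a shared structure with real types only. The second starts from a structure delivered by that theorem, looks in it for types to be declared real, and verifies that they play the right strategies. We replace both layers with two short arguments.
\begin{enumerate}[label=\arabic*),leftmargin=*]
\item \emph{Necessity is checked one type at a time.} The first-order belief of a type satisfying RCSBR certifies all the strategies which that type plays. It therefore makes no difference to the argument which types are real.
\item \emph{For sufficiency, the justifying beliefs are themselves the types.} Choose a justifying belief $\tau_i(s_i)$ for each relevant strategy $s_i$. The range of $\tau_i$ is the type space, and the image of the target set is the set of real types. Every type believes that an opponent who plays $s_j$ has type $\tau_j(s_j)$.
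\end{enumerate}
The second argument is where most of the work is saved. Beliefs are given by one formula, valid at all information sets, which inherits the chain rule. Distinct types have distinct first-order beliefs, so the structure is automatically non-redundant, as the model requires. Finally, the real types play the target set by the very choice of $\tau_i$.

\subsection{Related Literature}

The model and the two propositions are due to GZ, who develop the player-specific type structures suggested by \citet[Section 8.1]{BrF10}. \citet{GZ25} study misalignment for beliefs about states of nature, with an application to speculative trade. We know of no proof of the two propositions other than the original one.

Strong belief and RCSBR are due to \citet{BS02}. The closest argument to ours is the proof of \citet[Theorem 1]{BF12}, from which we take two ideas. One is that strong belief survives intersections and marginalization: Lemma \ref{lem:nec} is their necessity argument, applied to an arbitrary set of types. The other is to build a structure in which rationality already implies RCSBR. They use strategies as types, in the tradition of \citet{BD87}. They then define conditional beliefs according to whether an information set is compatible with the target set, and verify the chain rule afterwards.

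Lifting a belief along a map from strategies to types is also a known device. It is used for complete type structures by \citet{BS02}, and \citet{BT19} prove an extension result of this kind for strong belief in infinite games. \citet[Section 3]{DV23} treats images of conditional probability systems in general. For ordinary beliefs, see the Type Lift Lemma described in \citet[Section 1.1]{Z26}. Our contribution is to combine this device with a choice of types that yields the whole characterization at once.

\subsection{Synopsis}

Sections \ref{sec:background} and \ref{sec:derived} contain the definitions, and Section \ref{sec:char} states the characterization. Section \ref{sec:discussion} comments on two points in the original treatment. The proofs are in Appendix \ref{app:proofs}.

\section{Background Knowledge}
\label{sec:background}

\subsection{Games \& Beliefs}

Fix a finite dynamic game with perfect recall, with player set $I$ and sets of reduced strategies $S_i$. Write $S:=\prod_j S_j$ and $S_{-i}:=\prod_{j\neq i}S_j$, and use the subscript $-i$ in the same way for other products. Let $S_i(h)$ and $S_{-i}(h)$ be the sets of strategies of $i$ and of profiles of her opponents that allow information set $h$. The family $\cH_i$ of \emph{conditioning events} consists of $S_{-i}$ and of the sets $S_{-i}(h)$, for $h$ an information set of $i$.

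Let $Y$ be a separable metrizable space. A \emph{conditional probability system} (CPS) on $S_{-i}\times Y$ is a family $\nu=(\nu(\cdot|C))_{C\in\cH_i}$ of Borel probability measures such that
\begin{equation}
\label{eq:cps}
\nu(C\times Y|C)=1
\qquad\text{and}\qquad
\nu(E|C)=\nu(E|B)\,\nu(B\times Y|C)
\end{equation}
for all $B\subseteq C$ in $\cH_i$ and all Borel $E\subseteq B\times Y$. It \emph{strongly believes} a Borel set $E$ if $\nu(E|C)=1$ for $C=S_{-i}$ and for every $C\in\cH_i$ such that $C\times Y$ meets $E$. Omitting the factor $Y$ gives the same notions for \emph{first-order} CPSs, which live on $S_{-i}$.\footnote{As in GZ's strong belief operator and in their examples, the initial history counts as a conditioning event. The separate clause for $C=S_{-i}$ then only encodes their convention that the empty event is never strongly believed.}

Given a first-order CPS $\mu$, the set $\rho_i(\mu)$ of \emph{sequential best-replies} consists of those $s_i$ that, at each information set $h$ of $i$ allowed by $s_i$, maximize expected payoff over $S_i(h)$ under $\mu(\cdot|S_{-i}(h))$.

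\subsection{Solution Concepts}

Both solution concepts rest on the same condition, so we give it a name.

\begin{definition}[Witness]
Let $F=\prod_jF_j\subseteq S$ and $X\subseteq S_i$. A \emph{witness for $s_i$ in $X$} is a first-order CPS $\mu$ that strongly believes $F_{-i}$ and satisfies
\[
s_i\in\rho_i(\mu)\subseteq X .
\]
The set $X$ is \emph{$F$-full} if every $s_i\in X$ has such a witness.
\end{definition}

\begin{definition}[FSBRS \& MFSBRS]
\label{def:sets}
A product $F=\prod_jF_j\subseteq S$ is a \emph{full strong best-reply set} (FSBRS) if each $F_i$ is $F$-full. A product $M=\prod_jM_j$ is a \emph{misaligned FSBRS} (MFSBRS) if, for some FSBRS $F$, each $M_i$ is an $F$-full subset of $F_i$.\footnote{GZ phrase the last condition in terms of ``a CPS that justifies'' the strategy. We read this existentially, as their result and their examples require: see Section \ref{subsec:quantifier}.}
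\end{definition}

Denote the two families by $\cF$ and $\cM$, so that $\emptyset\in\cF\subseteq\cM$. Their \emph{player-specific} versions are $\cF_i:=\{\proj_{S_i}F: F\in\cF\}$ and $\cM_i:=\{\proj_{S_i}M: M\in\cM\}$. As in GZ, an element of $\prod_j\cF_j$ or $\prod_j\cM_j$ is identified with the product of its components.

\begin{example}
Let $\alpha$ be the CPS of Ann that is initially certain of \act{Stop}, so that $\rho_a(\alpha)=\{\act{Out}\}$. Let $\mu_p$ be the CPS of Bob that is initially certain of \act{Out} and gives probability $p$ to \act{In-Across} after \act{In}. Then
\[
\rho_b(\mu_1)=\{\act{Go}\}
\qquad\text{and}\qquad
\rho_b(\mu_{1/3})=\{\act{Stop},\act{Go}\}.
\]
These CPSs witness that $F:=\{\act{Out}\}\times\{\act{Stop},\act{Go}\}$ is an FSBRS and that $M:=\{\act{Out}\}\times\{\act{Go}\}$ is an MFSBRS.
\end{example}

\subsection{Type Structures \& Interactive Epistemology}

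A \emph{type structure} gives each player $i$ a separable metrizable space $T_i$ and a continuous map $\beta_i$ from $T_i$ to the CPSs on $S_{-i}\times T_{-i}$.\footnote{GZ also ask for compactness. Necessity does not use it, and the structures we construct are finite.} The \emph{first-order belief} of $t_i$ is the marginal of $\beta_i(t_i)$ on $S_{-i}$. Let $\Rat_i$ be the set of pairs $(s_i,t_i)$ such that $s_i$ is a sequential best-reply to the first-order belief of $t_i$. Put
\begin{equation}
\label{eq:recursion}
R_i^0:=\Rat_i,\qquad
R_i^{m+1}:=\{(s_i,t_i)\in R_i^m:\ \beta_i(t_i)\text{ strongly believes }R_{-i}^m\}.
\end{equation}
These sets are Borel, because $\Rat_i$ is closed and $t_i\mapsto\beta_i(t_i)(E|C)$ is Borel for Borel $E$. Player $i$'s RCSBR event is $R_i:=\bigcap_{m}R_i^m$. The strategies played under RCSBR by a set of types $U\subseteq T_i$ are
\[
P_i(U):=\{s_i\in S_i:\ (s_i,t_i)\in R_i\text{ for some }t_i\in U\}.
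\]

\subsection{State Spaces}

Let $(T_j^*,\beta_j^*)_{j\in I}$ be the universal type structure of \citet{BS99}, whose types are the hierarchies of conditional beliefs. A \emph{state space} is a set $S\times\prod_jT_j$ with each $T_j\subseteq T_j^*$ Borel. It is \emph{belief-closed} if the support of $\beta_i^*(t_i)(\cdot|C)$ lies in $S_{-i}\times T_{-i}$ for all $i$, $t_i\in T_i$, and $C\in\cH_i$. In that case, restricting the maps $\beta_j^*$ \emph{induces} a type structure.

Like GZ, we pass from types to hierarchies through \citet[Proposition 3]{BS99}. For a finite type structure, it provides maps $\varphi_i:T_i\to T_i^*$ such that $\beta_i^*(\varphi_i(t_i))(\cdot|C)$ is the image of $\beta_i(t_i)(\cdot|C)$ under $(s_{-i},t_{-i})\mapsto(s_{-i},\varphi_{-i}(t_{-i}))$, for all $i$, $t_i$, and $C$. In particular, $\varphi_i$ preserves first-order beliefs, which gives the following.

\begin{remark}
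\label{rem:embed}
If distinct types of each player in a finite type structure have distinct first-order beliefs, then each $\varphi_i$ is injective. Up to the names of its types, the structure is then the one induced by the finite belief-closed state space $S\times\prod_j\varphi_j(T_j)$.
\end{remark}

This renaming is the only use we make of an outside result.

\section{Derived Objects}
\label{sec:derived}

The analyst fixes a state space $\widetilde\Omega=S\times\prod_j\widetilde T_j$, not necessarily belief-closed. It lists the hierarchies that the players really hold.

\begin{definition}[Separating Type Structure]
\label{def:separating}
A \emph{separating type structure} $\fT_i$ for player $i$ is the type structure induced by a belief-closed state space $S\times\prod_jT_j^i$ with $\widetilde T_i\subseteq T_i^i$. The types in $\widetilde T_i$ are \emph{real}, and those in $T_i^i\setminus\widetilde T_i$ are \emph{imaginary}. A profile $(\fT_j)_{j\in I}$ is \emph{degenerate} if $\widetilde T_i=T_i^i$ for every $i$, and \emph{common} if all its members coincide.
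\end{definition}

Given such a profile, \emph{real RCSBR} is the event $\Real:=\prod_i\big(R_i\cap(S_i\times\widetilde T_i)\big)$, where $R_i$ is computed in $\fT_i$.\footnote{In place of $R_i$, GZ use the intersection over $m$ of the projections of $\prod_jR_j^m$ on $S_i\times T^i_i$. This is the same set, since the $m$th projection lies between $R_i^{m+1}$ and $R_i^m$.} The analyst's prediction is thus
\begin{equation}
\label{eq:prediction}
\proj_S\Real=\prod_{i\in I}P_i(\widetilde T_i),
\qquad\text{with the $i$th factor computed in $\fT_i$.}
\end{equation}

\section{Characterization}
\label{sec:char}

The next two propositions make up the main result of GZ (Section 4 there).

\begin{proposition}[Necessity]
\label{prop:nec}
For every state space and every profile of separating type structures for it, the set $\proj_S\Real$ belongs to
\begin{enumerate}[label=\arabic*)]
\item $\prod_j\cM_j$;
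\item $\cM$, if the profile is common;
\item $\prod_j\cF_j$, if the profile is degenerate;
\item $\cF$, if the profile is common and degenerate.
\end{enumerate}
\end{proposition}

\begin{proposition}[Sufficiency]
\label{prop:suf}
Let $Q=\prod_jQ_j\subseteq S$ be nonempty.
\begin{enumerate}[label=\arabic*)]
\item If $Q\in\prod_j\cM_j$, then $Q=\proj_S\Real$ for some state space and some profile of finite separating type structures for it.
\item If $Q\in\cM$, this holds with a common profile.
\item If $Q\in\prod_j\cF_j$, this holds with a degenerate profile.
\item If $Q\in\cF$, this holds with a common and degenerate profile.
\end{enumerate}
\end{proposition}

\begin{example}[Continued]
To realize $M=\{\act{Out}\}\times\{\act{Go}\}$, assign $\alpha$ to all of Ann's strategies, $\mu_1$ to \act{Go}, and $\mu_{1/3}$ to \act{Stop}. The type spaces are $T_a=\{\alpha\}$ and $T_b=\{\mu_1,\mu_{1/3}\}$. Ann is initially certain of $(\act{Stop},\mu_{1/3})$, and becomes certain of $(\act{Go},\mu_1)$ if she moves again. Every type strongly believes that the opponent is rational, so RCSBR coincides with rationality. The real types are those assigned to the strategies in $M$, namely $\alpha$ and $\mu_1$, and they play exactly \act{Out} and \act{Go}.
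\end{example}

\section{Discussion}
\label{sec:discussion}

\subsection{On the Selection of Real Types}

To realize an MFSBRS $M$ inside an FSBRS $F$, GZ take a finite structure whose RCSBR strategies form $F$. They declare a type real when \emph{some} of its sequential best-replies lies in $M_i$. This rule can select too many types. In the structure just described it selects $\mu_{1/3}$, and \act{Stop} enters the prediction.

Changing the rule alone does not repair the step. If $\mu_{1/3}$ is assigned to both of Bob's strategies, the RCSBR strategies still form $F$. But Bob now has a single type, and no set of his types plays exactly $\{\act{Go}\}$. The structure must therefore be chosen with $M$ in view, as it is in Lemma \ref{lem:suf}.

\subsection{On the Definition of MFSBRS}
\label{subsec:quantifier}

One might read GZ's definition as requiring $\rho_i(\mu)\subseteq M_i$ for \emph{every} $\mu$ that strongly believes $F_{-i}$ and has a sequential best-reply in $M_i$. The running example rules this reading out. Any FSBRS containing $(\act{Out},\act{Go})$ has $F_a=\{\act{Out}\}$: \act{In-Down} is never a sequential best-reply, and $\act{In-Across}\in F_a$ would force $F_b=\{\act{Go}\}$, against which \act{Out} is not optimal. Hence $\mu_{1/3}$ would disqualify $\{\act{Out}\}\times\{\act{Go}\}$. Yet GZ list this set as an MFSBRS, and it is the prediction of a common profile.

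\appendix
\section*{Appendix}
\section{Proofs}
\label{app:proofs}

\begin{lemma}
\label{lem:nec}
Fix a type structure and let $F_j:=P_j(T_j)$ for every $j$. For every $i$ and $U\subseteq T_i$, the set $P_i(U)\subseteq F_i$ is $F$-full. Hence $F\in\cF$, and $\prod_jP_j(U_j)\in\cM$ for all sets $U_j\subseteq T_j$.
\end{lemma}

\begin{proof}
Let $(s_i,t_i)\in R_i$ with $t_i\in U$. We show that the first-order belief $\mu$ of $t_i$ is a witness for $s_i$ in $P_i(U)$. By \eqref{eq:recursion}, $(s_i,t_i)\in R_i$ means that $s_i\in\rho_i(\mu)$ and that $\beta_i(t_i)$ strongly believes every $R_{-i}^m$. The second condition does not involve $s_i$, so $s_i\in\rho_i(\mu)\subseteq P_i(U)$.

Let $C\in\cH_i$ equal $S_{-i}$ or meet $F_{-i}$. In the latter case $C\times T_{-i}$ meets $R_{-i}$, and so it meets every $R_{-i}^m$. In both cases $\beta_i(t_i)(\cdot|C)$ gives probability one to every $R_{-i}^m$, and thus to their intersection $R_{-i}\subseteq F_{-i}\times T_{-i}$. Therefore $\mu(F_{-i}|C)=1$.
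\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nec}]
If the profile is common, all factors in \eqref{eq:prediction} are computed in one structure. Lemma \ref{lem:nec} with $U_j=\widetilde T_j$ then gives Parts (2) and (4).

For Parts (1) and (3), fix $i$ and apply the lemma to $\fT_i$, with $U_i=\widetilde T_i$ and $U_j=T_j^i$ for $j\ne i$. The set $P_i(\widetilde T_i)\times F_{-i}$ belongs to $\cM$, and it belongs to $\cF$ if $\widetilde T_i=T_i^i$. Its projection on $S_i$ is $P_i(\widetilde T_i)$: if the latter is nonempty, some CPS strongly believes $F_{-i}$, so $F_{-i}\ne\emptyset$.
\end{proof}

\begin{lemma}
\label{lem:suf}
Let $M$ be a nonempty MFSBRS, with $F$ as in Definition \ref{def:sets}. There are a finite belief-closed state space $S\times\prod_jT_j$ and sets $U_j\subseteq T_j$ such that $P_j(U_j)=M_j$ for every $j$ in the induced structure. If $M=F$, then $U_j=T_j$ for every $j$.
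\end{lemma}

\begin{proof}
For $s_j\in M_j$, let $\tau_j(s_j)$ be a witness for $s_j$ in $M_j$. For $s_j\in F_j\setminus M_j$, let it be a witness for $s_j$ in $F_j$. Put
\[
T_j:=\tau_j(F_j),\qquad U_j:=\tau_j(M_j),
\]
and extend $\tau_j$ arbitrarily to a map $S_j\to T_j$. Clearly $U_j=T_j$ if $M=F$. Every $\mu\in T_j$ strongly believes $F_{-j}$ and has $\rho_j(\mu)\subseteq F_j$. For $\mu\in T_i$, define
\[
\beta_i(\mu)(E|C):=\mu\big(g_i^{-1}(E)\,\big|\,C\big),
\qquad\text{where}\quad
g_i(s_{-i}):=\big(s_{-i},(\tau_j(s_j))_{j\neq i}\big).
\]
We have $g_i^{-1}(A\times T_{-i})=A$ for every $A\subseteq S_{-i}$. So $\beta_i(\mu)$ inherits \eqref{eq:cps} from $\mu$, and the first-order belief of type $\mu$ is $\mu$ itself. By Remark \ref{rem:embed}, we may regard $S\times\prod_jT_j$ as a belief-closed state space.

Since $\Rat_j=\{(s_j,\mu)\in S_j\times T_j: s_j\in\rho_j(\mu)\}$, the choice of the maps $\tau_j$ gives
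\[
g_i(F_{-i})\ \subseteq\ \Rat_{-i}\ \subseteq\ F_{-i}\times T_{-i}.
\]
Let $\mu\in T_i$ and $C\in\cH_i$, and suppose that $C=S_{-i}$ or that $C\times T_{-i}$ meets $\Rat_{-i}$. The second inclusion and strong belief in $F_{-i}$ give $\mu(F_{-i}|C)=1$. The first inclusion then gives $\beta_i(\mu)(\Rat_{-i}|C)=1$. Thus every type of every player $i$ strongly believes $\Rat_{-i}$, so the recursion \eqref{eq:recursion} is constant and $R_i=\Rat_i$. Consequently,
\[
P_i(U_i)=\bigcup_{s_i\in M_i}\rho_i(\tau_i(s_i))=M_i. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:suf}]
For Parts (2) and (4), apply Lemma \ref{lem:suf} to $M=Q$, taking $F=Q$ in Part (4). Give the resulting structure to every player and set $\widetilde T_i:=U_i$.

For Parts (1) and (3), apply the lemma separately for each player $i$, to a nonempty $M\in\cM$ whose $i$th factor is $Q_i$. In Part (3), choose $M\in\cF$ and take $F=M$. Let $\fT_i$ be the resulting structure and let $\widetilde T_i$ be its set $U_i$.

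In all cases $\widetilde T_i\subseteq T_i^i$, so we have a profile of finite separating type structures for $S\times\prod_i\widetilde T_i$. It is common in Parts (2) and (4), and degenerate in Parts (3) and (4). By \eqref{eq:prediction}, its prediction is $Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Battigalli \& Friedenberg(2012)]{BF12}
Battigalli, P., \& Friedenberg, A. (2012). Forward induction reasoning revisited. \emph{Theoretical Economics}, 7, 57--98.

\bibitem[Battigalli \& Siniscalchi(1999)]{BS99}
Battigalli, P., \& Siniscalchi, M. (1999). Hierarchies of conditional beliefs and interactive epistemology in dynamic games. \emph{Journal of Economic Theory}, 88, 188--230.

\bibitem[Battigalli \& Siniscalchi(2002)]{BS02}
Battigalli, P., \& Siniscalchi, M. (2002). Strong belief and forward induction reasoning. \emph{Journal of Economic Theory}, 106, 356--391.

\bibitem[Battigalli \& Tebaldi(2019)]{BT19}
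Battigalli, P., \& Tebaldi, P. (2019). Interactive epistemology in simple dynamic games with a continuum of strategies. \emph{Economic Theory}, 68, 737--763.

\bibitem[Brandenburger \& Dekel(1987)]{BD87}
Brandenburger, A., \& Dekel, E. (1987). Rationalizability and correlated equilibria. \emph{Econometrica}, 55, 1391--1402.

\bibitem[Brandenburger \& Friedenberg(2010)]{BrF10}
Brandenburger, A., \& Friedenberg, A. (2010). Self-admissible sets. \emph{Journal of Economic Theory}, 145, 785--811.

\bibitem[De Vito(2023)]{DV23}
De Vito, N. (2023). Complete conditional type structures. arXiv:2305.08940.

\bibitem[Guarino \& Ziegler(2022)]{GZ22}
Guarino, P., \& Ziegler, G. (2022). Strategic behavior under context misalignment. arXiv:2205.00564.

\bibitem[Guarino \& Ziegler(2025)]{GZ25}
Guarino, P., \& Ziegler, G. (2025). Capturing misalignment. arXiv:2506.17176.

\bibitem[Zoble(2026)]{Z26}
Zoble, S. (2026). The epistemic representation principle. arXiv:2612.41186.

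\end{thebibliography}

\end{document}
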